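\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\def\Q{\mathbb Q}\def\Qb{\overline{\mathbb Q}}\def\R{\mathbb R}\def\P{\mathbb P}
\def\L{\mathcal L}\def\M{\mathcal M}\def\G{\mathcal G}\def\GL{\mathrm{GL}}

\begin{document}
\title{Uniform recurrence and transcendence for simple geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a torsion-free Fuchsian lattice with entries in a real number field $K$. We study the endpoints of geodesic rays that do not cross themselves on $\mathbb H/\Gamma$. Such an endpoint is transcendental unless it lies in $K\cup\{\infty\}$ or the ray is asymptotic to a closed geodesic. If the invariant quaternion algebra of $\Gamma$ is a division algebra, only the second exception remains. This follows from a transcendence theorem for products of algebraic $2\times2$ matrices along linearly recurrent or eventually acyclic words. It holds at any place and needs no assumption at the other places.
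\end{abstract}

\section{Introduction}

Let $\Gamma$ be a lattice in $\mathrm{PSL}_2(\R)$, acting on the upper half-plane $\mathbb H$. The way a geodesic ray winds around $\mathbb H/\Gamma$ gives an expansion of its endpoint $\xi\in\R\cup\{\infty\}$. For the modular group this is the continued fraction, and algebraic numbers of degree at least three are expected to have no simple pattern in it. Allouche, Davison, Queff\'elec and Zamboni \cite{ADQZ} proved that Sturmian continued fractions are transcendental. Adamczewski and Bugeaud \cite{AB} and Bugeaud \cite{Bu} extended this to all aperiodic sequences of linear complexity. Simon \cite{Si} recently established transcendence for simple geodesics on all finite covers of the modular orbifold.

This approach rests on the Subspace Theorem and on the fact that integer matrices grow at one place only. Over a number field, growth at the other places uses up the gain. The known criteria make up for it with growth conditions, long repetitions or palindromes; see \cite{BHS} for Rosen continued fractions and \cite{Oo,CCMT} for $p$-adic ones. For expansions in an algebraic base, where the matrices are triangular, the obstacle has been removed for automatic words \cite{AF} and for Sturmian and related words \cite{LOW,KL}. To our knowledge, the transcendence of simple geodesics has remained open for general surfaces defined over $\Qb$.

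A different point of view is to ask for recurrence at every large scale. Following Bugeaud and Liao \cite{BL}, Zheng and Wu \cite{ZW} studied such uniform recurrence for the $\beta$-transformation. They describe a point by the blocks between its successive returns and compare the lengths of these blocks. Either the returns overlap and force the later digits, or free blocks remain. We use recurrence at every scale for transcendence. Because the returns are controlled at all scales, a bounded number of return blocks approximates $\xi$ to any prescribed order.

A ray on a surface is \emph{simple} if it has no transverse self-intersection. We prove the following.

\begin{theorem}\label{t1}
Let $K\subset\R$ be a number field and let $\Gamma\subset\mathrm{PSL}_2(K)$ be a torsion-free lattice in $\mathrm{PSL}_2(\R)$. Let $\xi$ be the endpoint of a geodesic ray whose projection to $\mathbb H/\Gamma$ is simple. Then $\xi$ is transcendental, or is fixed by a hyperbolic element of $\Gamma$, or belongs to $K\cup\{\infty\}$.

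If the invariant quaternion algebra of $\Gamma$ is a division algebra, one of the first two alternatives holds. This includes all closed arithmetic surfaces.
\end{theorem}

We deduce Theorem \ref{t1} from a statement about matrix products.

\begin{definition}
Let $x=x_1x_2\cdots$ be a word over a finite alphabet. It is \emph{linearly recurrent} if, for some $C$ and all $n$, every factor of length $n$ occurs in every factor of length $Cn$.

The \emph{extension graph} $E(w)$ of a factor $w$ is bipartite. Its left vertices are the letters $a$ such that $aw$ is a factor, its right vertices are the letters $b$ such that $wb$ is a factor, and its edges are the pairs $(a,b)$ such that $awb$ is a factor. The word $x$ is \emph{eventually acyclic} if $E(w)$ has no cycle whenever $w$ is long enough.
\end{definition}

The first class contains the fixed points of primitive substitutions. The second contains the Sturmian and Arnoux--Rauzy words and the codings of interval exchanges.

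Let $K$ be a number field with an absolute value $|\cdot|$, archimedean or not, and let $\|\cdot\|$ be the maximum norm. Attach a matrix $A(a)\in\GL_2(K)$ to each letter, extend $A$ multiplicatively to words, and put $A_n=A(x_1\cdots x_n)$. We call $x$ \emph{hyperbolic for $A$} if there is $c>0$ such that
\begin{equation}\label{hyp}
\|A(w)\|^2\geq c\,e^{c|w|}\,|\det A(w)|\quad\text{for every factor $w$ of $x$.}
\end{equation}
The direction of the largest column of $A_n$ then converges to a point $\xi$ of the projective line over the completion of $K$ (see Section 3.1).

\begin{theorem}\label{t2}
Let $x$ be linearly recurrent or eventually acyclic, and hyperbolic for $A$. If $\xi$ is algebraic and $\xi\notin\P^1(K)$, then $[K(\xi):K]=2$. Moreover, there are $a<b$ such that $A_a^{-1}\xi=A_b^{-1}\xi$ and $A_a^{-1}A_b$ is not scalar.
\end{theorem}

Take $A(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. Then (\ref{hyp}) holds if the partial quotients $a$ are positive at a real place, or satisfy $|a|>1$ at a finite place. The points $A_n^{-1}\xi$ are the complete quotients. In the $p$-adic algorithms of Browkin and Ruban, a complete quotient determines the rest of the expansion, and rational numbers have finite or eventually periodic expansions \cite{Br,La}. This gives the next statement.

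\begin{corollary}
If the partial quotients of a Browkin or Ruban $p$-adic continued fraction form a linearly recurrent or eventually acyclic word that is not eventually periodic, then its value is transcendental.
\end{corollary}

\begin{remark}
Triangular matrices show that the exception $\xi\in\P^1(K)$ is needed in Theorem \ref{t2}. We do not know whether the third alternative of Theorem \ref{t1} is needed for points other than cusps. Our proof does not cover all words of linear complexity.
\end{remark}

The matrices of the return blocks are integral points of a variety $V$. We show that each conjugate of an algebraic $\xi$ occupies its own region of the boundary of $V$. The Hodge index theorem and Siegel's theorem leave room for only two such regions.

Several ingredients have earlier sources. Passing to a Zariski closure and constructing an auxiliary polynomial comes from Mahler's method; compare \cite{AF,CZ}. Potential theory on spaces of valuations, and its use with the Hodge index theorem, comes from \cite{FJ,BFJ}. The counting of return words adapts \cite{BPS,BD,DP}.

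Section 2 collects known facts. Theorem \ref{t2} is proved in Section 3, and Theorem \ref{t1} in Section 4.

\section{Words, trees and divisors}

Write $\L(x)$ for the set of factors of $x$, $\L_n(x)$ for those of length $n$, and $p_x(n)=\sharp\L_n(x)$. If $\rho(v)\geq1$ is the number of letters $b$ with $vb\in\L(x)$, then
$$s_x(n):=p_x(n+1)-p_x(n)=\sum_{v\in\L_n(x)}(\rho(v)-1).$$
A word is \emph{uniformly recurrent} if each factor occurs infinitely often with bounded gaps. It is \emph{uniquely ergodic} if each factor has a frequency, uniformly over all long factors. The latter property is unaffected by adding a finite prefix. A \emph{suffix code} is a set of nonempty words none of which is a proper suffix of another. Prefix codes are defined symmetrically.

\begin{theorem}[Durand, Host and Skau \cite{DHS}]\label{DHS}
Let $x$ be linearly recurrent and not periodic. There is $C$ such that, for every $N$, cutting $x$ at the occurrences of its prefix of length $N$ gives at most $C$ distinct pieces, all of length between $N/C$ and $CN$.
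\end{theorem}

\begin{theorem}[Boshernitzan \cite{Bo}]\label{Bo}
Let $x$ be uniformly recurrent. Suppose that, for some $C$ and infinitely many $N$, every factor of length $N$ occurs in every factor of length $CN$. Then $x$ is uniquely ergodic.
\end{theorem}

Let $\nu$ be a real valuation on a field $F$. For a vector or matrix $g$, let $\nu(g)$ be the least valuation of an entry. The group $\mathrm{PGL}_2(F)$ acts isometrically on a real tree with a base point $o$, and the points of $\P^1$ over the completion of $F$ are ends of this tree \cite{MS}. Let $(\alpha|\beta)$ be the length of the common part of the geodesics from $o$ to $\alpha$ and to $\beta$. Let $\eta^\perp$ be a nonzero row annihilating $\eta\in\P^1$. Then
\begin{equation}\label{tree}
\begin{gathered}
d(o,go)=\kappa_\nu(g):=\nu(\det g)-2\nu(g),\qquad (go|\eta)=\nu(\eta^\perp g)-\nu(\eta^\perp)-\nu(g),\\
(\eta|\eta')=\nu(\det(\eta^\perp,\eta'^\perp))-\nu(\eta^\perp)-\nu(\eta'^\perp).
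\end{gathered}
\end{equation}
We have $(\alpha|\gamma)\geq\min\{(\alpha|\beta),(\beta|\gamma)\}$. For any four points, the largest of the three sums of opposite distances occurs at least twice.

Finally we need three results on algebraic varieties.

\begin{theorem}[Hodge index theorem]\label{HI}
Let $X$ be a smooth complex projective variety of dimension $r\geq2$ with an ample divisor $H$. If a real divisor $D$ satisfies $D\cdot H^{r-1}=0$, then $D^2\cdot H^{r-2}\leq0$, with equality only if $D$ is numerically trivial.
\end{theorem}

\begin{theorem}[Totaro {\cite[Theorem 2.1]{To}}]\label{To}
Let $D_1,D_2,D_3$ be nonzero, connected, pairwise disjoint effective divisors on a smooth complex projective variety $X$, with proportional rational cohomology classes. Then there is a morphism with connected fibres from $X$ onto a smooth curve such that each $D_j$ is a positive rational multiple of a fibre.
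\end{theorem}

\begin{theorem}[Siegel, see \cite{Se}]\label{Se}
Let $Y$ be a smooth projective curve over a number field $k$, let $S$ be a finite set of places, and let $g\in k(Y)$ have at least three distinct poles. Then $g$ takes $S$-integral values at only finitely many points of $Y(k)$.
\end{theorem}

\section{Proof of Theorem \ref{t2}}

We begin with lemmas on words. They show that $x$ has a very regular shape at a suitable sequence of scales.

\begin{definition}
A word $u$ over $\{1,\dots,d\}$ is a \emph{scaling limit} of $x$ if there are non-erasing morphisms $\tau_k$, numbers $N_k\to\infty$ and constants $\ell_0,c>0$ such that:

(a) for each $n$, the word $\tau_k(u_1\cdots u_n)$ is a prefix of $x$ for all large $k$;

(b) $|\tau_k(i)|\leq N_k$ for each letter $i$, and $|\tau_k(w)|\geq cN_k$ for all $w\in\L_{\ell_0}(u)$ and all large $k$.
\end{definition}

A scaling limit of a scaling limit of $x$ is a scaling limit of $x$: use $\tau_{k(j)}\circ\tau'_j$ with $k(j)$ growing fast. A scaling limit of a proper suffix of $x$ becomes one of $x$ when a new letter is put in front of it. This preserves eventual acyclicity.

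\begin{lemma}\label{count}
Suppose that $E(w)$ has no cycle for all factors $w$ of $x$ with $|w|\geq n_0$.

(1) If $R\subset\L(x)$ is a suffix code of words of length at least $n_0$, then $\sum_{v\in R}(\rho(v)-1)\leq s_x(n_0)$.

(2) There are $s\geq0$ and $n_1\geq n_0$ such that $s_x(n)=s$ for $n\geq n_1$ and $E(w)$ is a tree for $|w|\geq n_1$. The sum in (1) equals $s$ if $R$ is finite, its words have length at least $n_1$, and every long factor has a suffix in $R$.

(3) Let $|w|\geq n_0$, let $R$ be a finite suffix code and let $R'$ be a finite prefix code. Then the bipartite graph with edges $\{(\alpha,\beta)\in R\times R':\alpha w\beta\in\L(x)\}$ has no cycle.
\end{lemma}

\begin{proof}
Counting the edges of the forest $E(v)$ gives
$$\sum_{a:\,av\in\L(x)}(\rho(av)-1)\leq\rho(v)-1\qquad(|v|\geq n_0),$$
with equality exactly when $E(v)$ is a tree. Iteration gives (1). It also shows that the non-negative integers $s_x(n)$ do not increase for $n\geq n_0$. Once they are constant, all these inequalities are equalities, which gives (2).

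For (3), note that a bipartite graph has no cycle if and only if every real function on its edges with zero sum at each vertex vanishes. Let $f$ be such a function. We induct on $\sum_R(|\alpha|-1)+\sum_{R'}(|\beta|-1)$, for all $w$ at once. If this number is zero, the graph is contained in $E(w)$. Otherwise we may assume that a longest word of $R$ is $a\alpha'$ with $\alpha'$ nonempty.

Merge all words $a'\alpha'$ of $R$ into $\alpha'$. The result is a suffix code, so the merged function vanishes by induction. Thus $f$ vanishes at the other left vertices, and $\sum_{a'}f(a'\alpha',\beta)=0$ for each $\beta$. Induction applied to the word $\alpha'w$, with single letters on the left, now gives $f=0$.
\end{proof}

\begin{lemma}\label{suffix}
An eventually acyclic word $x$ has a uniformly recurrent suffix.
\end{lemma}

\begin{proof}
Let $w$ occur infinitely often, with $|w|\geq n_0$. The factors that begin with $w$ and contain no other occurrence of $w$ form a suffix code. By Lemma \ref{count}(1), the tree they form under right extension has finitely many branch points. So there are finitely many ways to go from one occurrence of $w$ to the next, and $w$ occurs with bounded gaps.

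The factors that occur infinitely often are therefore the factors of a uniformly recurrent word $y$. By Lemma \ref{count}(2), the extension graphs of $y$ are trees from some length $n_1\geq n_0$ on. Take a suffix of $x$ whose factors of length $n_1+1$ all lie in $\L(y)$. If it had a factor outside $\L(y)$, a shortest one would be $awb$ with $aw,wb\in\L(y)$ and $|w|\geq n_1$. The edge $(a,b)$ would then close a cycle in $E(w)$.
\end{proof}

Call the eventual value of $s_y(n)$ the \emph{slope} of $x$. It is zero exactly when $x$ is eventually periodic. The next lemma separates forced digits from free blocks.

\begin{lemma}\label{step}
Let $x$ be uniformly recurrent and eventually acyclic, with slope $s\geq1$. Then $x$ has an eventually acyclic scaling limit of slope at most $s$. It can be chosen so that, if its slope equals $s$, then $x$ is uniquely ergodic.
\end{lemma}

\begin{proof}
For large $N$, consider the suffixes of length $N$ of the factors $vb$ with $|v|=N$ and $\rho(v)\geq2$. There are at most $2s$ of them. Pass to a subsequence of $N$ along which their number is constant and the least period of each, divided by $N$, converges. Those with a positive limit form the set $\M$ of \emph{markers}. Two occurrences of the same marker are at least $\epsilon N$ apart, for a fixed $\epsilon>0$.

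Two distinct words of length $N$ that differ only in the last letter cannot both have period at most $N/3$. Hence, when $x$ is read through a window of length $N$, each window determines the next one unless the latter is a marker. A stretch without markers is thus periodic after a preperiod, with both lengths at most $p_x(N)+1=O(N)$. In particular $\M\neq\emptyset$.

Cut $x$ wherever a marker begins, except at the first letter. This gives pieces $W_0,W_1,\dots$. Any $\sharp\M$ consecutive pieces after $W_0$ have total length at least $\epsilon N$. For $j\geq1$, label $W_j$ by the word formed by $W_j$ and the following $N$ letters. Let $u^{(N)}$ be the sequence of labels. It is recurrent.

Let $R_n$ be the set of factors of $x$ that begin with a marker and contain exactly $n+1$ occurrences of markers. Let $c_n$ be the number of them that end with a marker. Then $c_0=\sharp\M$, and $c_n=p_{u^{(N)}}(n)$ for $n\geq1$. Counting right extensions and using Lemma \ref{count}(2), we get
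$$c_{n+1}-c_n=\sum_{v\in R_n}(\rho(v)-1)=s.$$
So $p_{u^{(N)}}(n)=\sharp\M+sn$. By Lemma \ref{count}(3), nonempty factors of $u^{(N)}$ have acyclic extension graphs.

Identify the alphabets and pass to a further subsequence, so that $u^{(N)}$ converges to a word $u$ and the lengths of the pieces, divided by $N$, converge in $[0,\infty]$. Then $u$ is eventually acyclic with slope at most $s$.

Suppose that $W_0$, or the piece of some letter of $u$, has infinite limit. The first such piece starts at a position $O(N)$. So $x$ begins with $W'W^m$, where $1\leq|W'|=O(N)$, $N\leq|W|=O(N)$ and $m\to\infty$. Then $1222\cdots$ is a scaling limit of slope zero. Otherwise $u$, preceded by a letter for $W_0$, is a scaling limit.

Suppose in the latter case that $u$ has slope $s$, and let $y$ be a uniformly recurrent suffix of $u$. Fix $n$ such that $s_y(n)=s$ and every word of $\L_n(y)$ contains all letters of $y$. For large $N$ we have $\L_{n+1}(y)\subset\L(u^{(N)})$ and $s_{u^{(N)}}(n)=s_y(n)$. So a word of $\L_n(y)$ has the same right extensions in $u^{(N)}$ as in $y$. By recurrence, $\L_n(u^{(N)})=\L_n(y)$.

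It follows that every letter of $u^{(N)}$ occurs with gaps at most $n$ and stands for a piece of length $O(N)$. Every factor of $x$ of length $N$ lies in a label, so it occurs with gaps $O(N)$. Theorem \ref{Bo} applies.
\end{proof}

\begin{lemma}\label{good}
A linearly recurrent or eventually acyclic word $x$ has a uniquely ergodic scaling limit $u$ with $p_u(n)=O(n)$.
\end{lemma}

\begin{proof}
Let $x$ be eventually acyclic. Lemmas \ref{suffix} and \ref{step} give words $u^0=x,u^1,u^2,\dots$, each an eventually acyclic scaling limit of the previous one, with non-increasing slopes. (A periodic word has the scaling limit $111\cdots$.) For some $j\geq1$, the words $u^j$ and $u^{j+1}$ have the same slope. Then $u^j$ is uniquely ergodic, and its complexity is linear by Lemma \ref{count}(2).

Let $x$ be linearly recurrent and not periodic, and let $u^{(N)}$ be the sequence of pieces in Theorem \ref{DHS}. An occurrence in $u^{(N)}$ of a word of length $n$ corresponds to an occurrence in $x$ of its image followed by the prefix of length $N$. This factor has length $O(nN)$. So the words $u^{(N)}$ are linearly recurrent with a common constant. Any limit point $u$ is a linearly recurrent scaling limit, and Theorem \ref{Bo} applies.
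\end{proof}

From now on $\xi$ is algebraic, $K'=K(\xi)$, and $u,\tau_k,N_k$ are given by Lemma \ref{good}.

\subsection{Construction of the variety}

Let $q_n$ be a largest column of $A_n$. The columns of $A_{n+1}$ are bounded combinations of those of $A_n$, and $\|A_{n+1}\|\asymp\|A_n\|$. By (\ref{hyp}),
$$|\det(q_n,q_{n+1})|\ll|\det A_n|\ll e^{-cn}\|q_n\|\,\|q_{n+1}\|.$$
So the directions of $q_n$ converge to $\xi$ at rate $e^{-cn}$. The determinant of the two columns of $A_n$ satisfies the same bound, and therefore
\begin{equation}\label{conv}
\|\xi^\perp A_n\|\ll e^{-cn}\|A_n\|.
\end{equation}

Put $M^{(k)}=(A(\tau_k(1)),\dots,A(\tau_k(d)))\in\GL_2(K)^d$. We regard $\GL_2^d$ as an affine variety whose coordinates are the entries and the inverse determinants. The coordinates of $M^{(k)}$ are $S$-integers for a fixed finite set $S$, and their logarithmic heights are $O(N_k)$.

Fix a non-principal ultrafilter on the indices $k$, and say \emph{most $k$} for a set in it. The polynomials over $K$ that vanish at $M^{(k)}$ for most $k$ form a prime ideal. Let $V$ be its variety and $r=\dim V$. Expanding coefficients in a basis over $K$ shows that the corresponding ideal over $\Qb$ is generated by this one. So $V$ is geometrically integral, and a nonzero function in $\Qb(V)$ is defined and nonzero at $M^{(k)}$ for most $k$.

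Let $M_1,\dots,M_d\in\GL_2(K[V])$ be the coordinate matrices. Define $M(w)$ multiplicatively and put $P_n=M(u_1\cdots u_n)$. For a real valuation $\nu$ of $K'(V)$ or $\Qb(V)$ that is trivial on constants, write $\kappa_\nu(w)=\kappa_\nu(M(w))$. By subadditivity the limit
$$\lambda(\nu)=\lim_{n\to\infty}\frac1n\max_{w\in\L_n(u)}\kappa_\nu(w)$$
exists. We say that $u$ is \emph{hyperbolic at $\nu$} if $\kappa_\nu(w)\geq c|w|-C$ for some $c,C>0$ and all $w\in\L(u)$. We say that $u$ \emph{tends to $\eta$ at $\nu$} if $(P_no|\eta)\to\infty$. There is at most one such $\eta$.

\begin{lemma}\label{add}
Let $u$ be hyperbolic at $\nu$.

(1) $\kappa_\nu(ww')=\kappa_\nu(w)+\kappa_\nu(w')+O(1)$ for all $ww'\in\L(u)$.

(2) $\kappa_\nu(w)=\lambda(\nu)|w|+o(|w|)$, uniformly in $w\in\L(u)$.

(3) If $u$ tends to $\eta$ at $\nu$, then $(M(u_{m+1}\cdots u_{m+n})o\,|\,P_m^{-1}\eta)\geq\lambda(\nu)n-o(n)$, uniformly in $m$.
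\end{lemma}

\begin{proof}
Choose $\ell$ such that $\kappa_\nu(w)>2\max_i\kappa_\nu(M_i)$ for all factors $w$ with $|w|\geq\ell$. For such $w$ and $awb\in\L(u)$, the four-point property gives
$$\kappa_\nu(awb)-\kappa_\nu(aw)=\kappa_\nu(wb)-\kappa_\nu(w).$$
So, up to $O(1)$, the number $\kappa_\nu(w)$ is the sum of a fixed function over the factors of $w$ of length $\ell+1$. This gives (1), and unique ergodicity gives (2).

The points $o_n=M(u_{m+1}\cdots u_{m+n})o$ tend to $P_m^{-1}\eta$, and $(o_n|o_{n+1})\geq d(o,o_n)-O(1)$. Hence $(o_n|P_m^{-1}\eta)\geq\min_{n'\geq n}d(o,o_{n'})-O(1)$, and (3) follows from (2).
\end{proof}

For nonzero $f\in K'(V)$, take the limit along the ultrafilter
$$\nu_0(f)=-\lim_k\frac{\log|f(M^{(k)})|}{N_k}.$$
It is finite by Liouville's inequality, and $\nu_0$ is a real valuation trivial on $K'$. More precisely, given finitely many elements of $K'(V)$, there is $C$ such that every nonzero $f$ that is a polynomial of degree at most $D$ in them, with coefficients in $K'$, satisfies
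\begin{equation}\label{liou}
\nu_0(f)\leq CD.
\end{equation}
Indeed, $f(M^{(k)})$ is a nonzero element of $K'$ of height $O(DN_k)+O_f(1)$ for most $k$.

By (\ref{hyp}), (\ref{conv}) and the definition of a scaling limit, $u$ is hyperbolic and tends to $\xi$ at $\nu_0$. In particular $\nu_0$ is nontrivial, so $r\geq1$.

\subsection{Passing to a divisorial valuation}

For a finitely generated $K'$-algebra $R$, let $R_D$ be the span of the monomials of degree at most $D$ in a fixed finite generating set.

\begin{lemma}\label{aux}
Let $R$ be a finitely generated $K'$-algebra with fraction field $K'(V)$, on which $\nu_0\geq0$. Let $z\in R$ be nonzero with $\nu_0(z)>0$, and let $f_m\in R_{C(m+1)}$. If $\sum_{m\geq0}f_mz^m$ converges to $0$ for $\nu_0$, then it converges to $0$ for some divisorial valuation $\nu_1$ with $\nu_1\geq0$ on $R$ and $\nu_1(z)>0$.
\end{lemma}

\begin{proof}
Resolve the singularities of $\operatorname{Spec}R$ and take a small affine neighbourhood of the centre of $\nu_0$. In this way we may enlarge $R$ so that $z$ is a unit times a product of powers of non-associate prime elements $\pi_1,\dots,\pi_h$. Put $\pi=\pi_1\cdots\pi_h$. Then $\nu_0(\pi)>0$. Absorbing $(z/\pi)^m$ into $f_m$, we may assume that $z=\pi$.

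Suppose that, for every $i$, the sum of the series has finite order $m_i$ at $\pi_i$. A long partial sum then equals $a\prod\pi_i^{m_i}$, where no $\pi_i$ divides $a$. Dividing by this product gives, in the completion for $\nu_0$,
\begin{equation}\label{rel}
a=\sum_{j\geq1}a_j\pi^j,\qquad a_j\in R_{Cj},
\end{equation}
with a new constant $C$.

The ideal $(a,\pi)$ has codimension at least two or is the unit ideal. Divide by a Gr\"obner basis for a graded order. After increasing $C$, every $f\in R_D$ can be written as
$$f=f'+af''+\pi f''',\qquad f'\in W_D,\quad f'',f'''\in R_{D+C},$$
where $W_D$ is a fixed subspace of dimension $O(D^{r-2})$.

Substitute (\ref{rel}) for $a$, apply the same division to the coefficient of $\pi$, then to that of $\pi^2$, and so on. Throughout, the coefficient of $\pi^j$ stays in $R_{D+2Cj}$. So, modulo elements of valuation at least $T\nu_0(\pi)$, every $f\in R_D$ is congruent to an element of $\sum_{j<T}W_{D+2Cj}\,\pi^j$.

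Take $T$ to be a large fixed multiple of $D$. This space then has dimension $O(D^{r-1})$, and by (\ref{liou}) no nonzero element of $R_D$ is congruent to $0$. This contradicts $\dim R_D\gg D^r$. So $\nu_1=\operatorname{ord}_{\pi_i}$ works for some $i$.
\end{proof}

\begin{lemma}\label{div}
For each conjugate $\eta$ of $\xi$ over $K$, there is a divisorial valuation of $\Qb(V)$ at which $u$ is hyperbolic and tends to $\eta$.
\end{lemma}

\begin{proof}
Cut $u$ into blocks of a large length $\ell$, with matrices $G_1,G_2,\dots$ from a finite set. Conjugate by a generic element of $\GL_2(\Q)$. We may then assume that $\xi=[1:t]$, and that the upper left entry of each $G_j$ and each $G_jG_{j+1}$ has the least valuation for $\nu_0$. Up to a scalar,
$$G_j=\begin{pmatrix}1&b_j\\c_j&b_jc_j+\delta_j\end{pmatrix},\qquad \nu_0(b_j),\nu_0(c_j)\geq0,\quad\nu_0(\delta_j)=\kappa_{\nu_0}(G_j).$$
Put $a_0=1$ and $a_j=1+b_jc_{j+1}$. Then
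$$2\nu_0(a_j)=\kappa_{\nu_0}(G_j)+\kappa_{\nu_0}(G_{j+1})-\kappa_{\nu_0}(G_jG_{j+1}),$$
which is bounded independently of $\ell$ by Lemma \ref{add}(1). For large $\ell$, each $\epsilon_j=\delta_j/(a_{j-1}a_j)$ therefore has positive valuation. With $Q_j=\left(\begin{smallmatrix}1&0\\c_j&a_{j-1}\end{smallmatrix}\right)$, direct calculation gives
$$Q_j^{-1}G_jQ_{j+1}=a_jC_j,\qquad C_j=\begin{pmatrix}1&b_j\\\epsilon_jc_{j+1}&\epsilon_ja_j\end{pmatrix},\qquad\det C_j=\epsilon_j.$$

Let $z$ be an $\epsilon_j$ of least valuation, and write $\epsilon_j=ze_j$. Choose $R$ as in Lemma \ref{aux}, with the finitely many elements $z,b_j,c_j,e_j,e_jc_{j+1},e_ja_j$ among its generators. The equations
$$y_j=Z\,\frac{e_jc_{j+1}+e_ja_jy_{j+1}}{1+b_jy_{j+1}}\qquad(j\geq1)$$
have a unique solution in $ZR[[Z]]$. By induction on $m$, the coefficient of $Z^m$ in every $y_j$ lies in $R_{2m-1}$.

Let $\nu$ be any real valuation with $\nu\geq0$ on $R$ and $\nu(z)>0$. A product of $n$ consecutive matrices $C_j$ has entries in $R$, upper left entry congruent to $1$ modulo $z$, and determinant divisible by $z^n$. So $u$ is hyperbolic at $\nu$.

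In the completion for $\nu$, the row $(y_j(z),-1)C_j$ is a multiple of $(y_{j+1}(z),-1)$ by a factor of valuation at least $\nu(z)$. By (\ref{tree}), $u$ tends to $[1:c_1+y_1(z)]$ at $\nu$. So $u$ tends to $\xi$ at $\nu$ exactly when the series $c_1-t+y_1(z)$ converges to $0$ for $\nu$.

This is the case for $\nu_0$, hence for a divisorial $\nu_1$ by Lemma \ref{aux}. Extend $\nu_1$ to $\Qb(V)$ and undo the conjugation. The group $\operatorname{Gal}(\Qb/K)$ acts on $\Qb(V)$ and fixes the $M_i$. It carries $\nu_1$ to valuations that serve for the conjugates of $\xi$.
\end{proof}

\subsection{The boundary of the variety}

Choose a smooth projective variety $X$ over $\Qb$ with a birational morphism to the projective closure of $V$. We require that the complement of the preimage of $V$ is a simple normal crossing divisor $B=\sum B_i$, and that the valuations of Lemma \ref{div} come from prime divisors of $X$. These divisors lie in $B$, since $\kappa_\nu$ vanishes when $\nu\geq0$ on $\Qb[V]$. Fix an ample divisor $H$.

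Let $\G$ be the graph with a vertex $i$ for each $B_i$, and an edge $E$ of length one for each irreducible component $E$ of $B_i\cap B_j$, $i\neq j$. We identify the point $t\in[0,1]$ of this edge with the monomial valuation at the generic point of $E$ that gives the values $1-t$ and $t$ to local equations of $B_i$ and $B_j$. So the vertex $i$ is $\operatorname{ord}_{B_i}$. If $r=1$, there are no edges.

For $r\geq2$, put $m_E=E\cdot H^{r-2}>0$ and $k_i=B_i\cdot B\cdot H^{r-2}$. Call a continuous function $\phi$ on $\G$ \emph{subharmonic} if it is convex on each edge and
\begin{equation}\label{sub}
k_i\phi(i)+\sum_{E\ni i}m_E\,\partial_E\phi(i)\geq0\quad\text{at each vertex $i$,}
\end{equation}
where $\partial_E$ is the outgoing derivative along $E$.

A maximum of finitely many subharmonic functions is subharmonic. If $\phi$ is subharmonic and $|\phi|\leq\Lambda$, convexity bounds its outgoing derivatives from above, and then (\ref{sub}) bounds them from below. So $\phi$ is $C\Lambda$-Lipschitz, with $C$ independent of $\phi$. A pointwise limit of uniformly bounded subharmonic functions is subharmonic, because $\partial_E\phi(i)$ is an infimum of difference quotients.

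\begin{lemma}\label{sh}
Let $r\geq2$. For nonzero $f\in\Qb[V]$, the function $\phi(\nu)=-\nu(f)$ is subharmonic.
\end{lemma}

\begin{proof}
On an edge, $\nu(f)$ is a minimum of linear functions. Let $m=\operatorname{ord}_{B_i}f$, and restrict the divisor $\operatorname{div}f-mB_i$ to $B_i$. Let $m'_E$ be the multiplicity of this restriction along $E$. Its other multiplicities are non-negative, so
$$\sum_{E\ni i}m_Em'_E\leq-mB_i^2\cdot H^{r-2}.$$
Since $\phi(i)=-m$ and $\partial_E\phi(i)=m-m'_E$, this is (\ref{sub}).
\end{proof}

The function $\kappa_\nu(g)$ is the maximum of the $-\nu(g_{ab}g_{cd}/\det g)$. Hence $\nu\mapsto\kappa_\nu(w)$ is subharmonic and $C|w|$-Lipschitz, and $\lambda\geq0$ is subharmonic. For $\eta\in\P^1(\Qb)$, formula (\ref{tree}) writes $(P_no|\eta)$ as a difference of two subharmonic functions of size $O(n)$. So it is $Cn$-Lipschitz.

\begin{lemma}\label{prop}
Let $U$ be a connected component of $\{\lambda>0\}\subset\G$, and let $\eta\in\P^1(\Qb)$. If $u$ is hyperbolic and tends to $\eta$ at one point of $U$, then the same holds at every point of $U$.
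\end{lemma}

\begin{proof}
Let $\nu$ be such a point, and let $\nu'$ be within distance $\lambda(\nu)/2C$ of it. Lemma \ref{add} and the Lipschitz bounds give, at $\nu'$,
$$\kappa_{\nu'}(w)\geq\tfrac12\lambda(\nu)|w|-o(|w|),\qquad (P_no|\eta)\geq\tfrac12\lambda(\nu)n-o(n).$$
So $\nu'$ has the same property. As $\lambda$ is continuous and positive on $U$, the set of these points is open and closed in $U$.
\end{proof}

\begin{lemma}\label{two}
The set $\{\lambda>0\}$ has at most two connected components.
\end{lemma}

\begin{proof}
Suppose that $U_1,U_2,U_3$ are distinct components. By convexity, each contains a vertex. We first construct a morphism $f$ from $X$ onto a smooth projective curve $Y$ such that three distinct fibres lie in $B$. If $r=1$, the identity will do. Let $r\geq2$.

For a Lipschitz function $\phi$ on $\G$, put $D_\phi=\sum\phi(i)B_i$ and
$$Q(\phi)=\sum_ik_i\phi(i)^2-\sum_Em_E\int_E(\phi')^2.$$
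If $\phi$ is subharmonic and non-negative, integration by parts and (\ref{sub}) give $Q(\phi)\geq0$. For any $\phi$, let $\bar\phi$ be the function with the same values at the vertices that is linear on each edge. Expanding the squares gives
\begin{equation}\label{Q}
Q(\phi)=D_\phi^2\cdot H^{r-2}-\sum_Em_E\int_E(\phi'-\bar\phi')^2.
\end{equation}

Let $\phi_a$ be the positive multiple of $\lambda\mathbf 1_{U_a}$ such that $D_{\phi_a}\cdot H^{r-1}=1$. It is subharmonic, because $\lambda$ is convex and non-negative on edges and vanishes on the boundary of $U_a$. Since the $U_a$ are disjoint,
$$Q(\phi_a-\phi_b)=Q(\phi_a)+Q(\phi_b)\geq0\qquad(a\neq b).$$
By (\ref{Q}) and Theorem \ref{HI}, the divisors $D_{\phi_a}$ and $D_{\phi_b}$ are numerically equivalent, and $\phi_a-\phi_b$ is linear on every edge.

Suppose that an edge joins a vertex of $U_1$ to a vertex of $U_2$. Then $\phi_3$ vanishes on it, so $\phi_1$ is linear on it. But $\phi_1$ is positive at one end and zero near the other, which is impossible. By symmetry, the three divisors $D_{\phi_a}$ have pairwise disjoint supports. Each support is connected because $U_a$ is.

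Numerical equivalence is a rational linear condition on the coefficients. So we may replace these coefficients by positive integers. Theorem \ref{To} now gives $f$. It is defined over $\Qb$, since it is given by the complete linear system of a multiple of one of these divisors.

Choose $g\in\Qb(Y)$ whose poles are exactly the three points below these fibres. Then $g\circ f$ is regular on $X\setminus B$, which is proper over $V$. So $g\circ f$ is integral over $\Qb[V]$. After one enlargement of the number field and of $S$, the points $f(M^{(k)})$ are rational over that field and $g$ is $S$-integral at them, for most $k$.

By Theorem \ref{Se} these points lie in a finite set. So $g(f(M^{(k)}))$ has one and the same value for most $k$. By the construction of $V$, the function $g\circ f$ is then constant, which is false.
\end{proof}

We now finish the proof according to the degree of $\xi$ over $K$.

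\subsection{Case for $[K(\xi):K]\geq3$}

Lemma \ref{div} gives three vertices of $\G$ at which $u$ is hyperbolic and tends to three distinct conjugates of $\xi$. By Lemma \ref{prop} they lie in three distinct components of $\{\lambda>0\}$. This contradicts Lemma \ref{two}, so this case does not occur.

\subsection{Case for $[K(\xi):K]=2$}

By the same lemmas, $\{\lambda>0\}$ has exactly two components $U$ and $U'$, belonging to $\xi$ and to its conjugate. Put
$$\Delta=\sum_{i\in U}\lambda(i)\,B_i\cdot H^{r-1},\qquad\Delta'=\sum_{i\in U'}\lambda(i)\,B_i\cdot H^{r-1}.$$
The conclusion is invariant under conjugation over $K$, so we may assume that $\Delta\geq\Delta'>0$.

Let $\ell$ be large. Since $p_u(\ell)=O(\ell)$, there are multiples $m<n=O(\ell)$ of $\ell_0$ with $u_{m+1}\cdots u_{m+\ell}=u_{n+1}\cdots u_{n+\ell}$. Suppose that
$$f=\frac{\det(\xi^\perp P_m,\ \xi^\perp P_n)^2}{\det P_m\,\det P_n}\in\Qb[V]$$
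is nonzero. By (\ref{tree}), at every vertex $\nu$,
$$-\nu(f)=\kappa_\nu(P_m)+\kappa_\nu(P_n)-2(P_mo|\xi)-2(P_no|\xi)-2(P_m^{-1}\xi\,|\,P_n^{-1}\xi).$$
This is always at most $(m+n)\lambda(\nu)+o(\ell)$. For $\nu\in U$, Lemma \ref{add}(3) and the repeated factor improve the bound to $-(m+n+2\ell)\lambda(\nu)+o(\ell)$.

The divisor $\operatorname{div}f$ has degree zero and no poles outside $B$. Therefore
$$0\leq-\sum_i\operatorname{ord}_{B_i}(f)\,B_i\cdot H^{r-1}\leq(m+n)(\Delta'-\Delta)-2\ell\Delta+o(\ell),$$
which is impossible for large $\ell$. Hence $f=0$, that is, $P_m^{-1}\xi=P_n^{-1}\xi$ on $V$.

Evaluate this at $M^{(k)}$ for large $k$. We get $A_a^{-1}\xi=A_b^{-1}\xi$ with $a=|\tau_k(u_1\cdots u_m)|$ and $b=|\tau_k(u_1\cdots u_n)|$. Since $b-a\geq cN_k$, condition (\ref{hyp}) shows that $A_a^{-1}A_b$ is not scalar. This proves Theorem \ref{t2}.

\section{Proof of Theorem \ref{t1}}

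If the ray runs along a closed geodesic, $\xi$ is fixed by a hyperbolic element. If it goes straight into a cusp, $\xi$ is a parabolic fixed point and lies in $K\cup\{\infty\}$. Exclude these cases. The ray then projects injectively to the surface. It also stays in a compact set, since a deep excursion into a cusp crosses itself.

Let $\Pi$ be a Dirichlet polygon for $\Gamma$. It is convex with finitely many sides. After removing an initial segment and applying an element of $\Gamma$, we may assume that the ray starts in $\Pi$ and meets no vertex of the tiling. For a side $a$, let $A(a)\in\mathrm{SL}_2(K)$ represent the element that carries $\Pi$ to its neighbour across $a$. The ray crosses the tiles $\Pi,A_1\Pi,A_2\Pi,\dots$ for a word $x$ over the set of sides.

As the projected ray stays in a compact set, each unit segment crosses boundedly many tiles, and $A_n\mathrm i$ stays at bounded distance from the part of the ray in $A_n\Pi$. For $g\in\mathrm{SL}_2(\R)$, the distance from $\mathrm i$ to $g\mathrm i$ is $2\log\|g\|+O(1)$. Hence (\ref{hyp}) holds, and the limit direction of $A_n$ is $\xi$.

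We claim that $x$ is eventually acyclic. For a nonempty factor $w$, glue the $|w|+1$ tiles along $w$ into a disc. Each occurrence of $awb$ gives an arc of a translate of the ray that crosses this disc. The letter $a$ records the side through which the arc enters the first tile, and $b$ the side through which it leaves the last. The possible entry sides and exit sides lie on two separate arcs of the boundary.

The crossing arcs are pairwise disjoint. So the two sets of sides can be ordered in such a way that $E(w)$ never has edges $(a,b')$ and $(a',b)$ with $a<a'$ and $b<b'$. Suppose that $E(w)$ had a cycle. Its least left vertex $a$ has two neighbours $b<b'$ in the cycle, and $b$ has another neighbour $a'>a$. These give such a pair of edges. This proves the claim.

Now let $\xi$ be algebraic and outside $K\cup\{\infty\}$. By Theorem \ref{t2}, it is fixed by a nontrivial element $A_bA_a^{-1}$ of $\Gamma$. This element is hyperbolic, since parabolic fixed points lie in $K\cup\{\infty\}$. The first assertion follows.

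For the second, let $\Gamma^{(2)}$ be the finite-index subgroup generated by the squares and let $k$ be its trace field. Let $\mathcal Q$ be the invariant quaternion algebra, spanned by $\Gamma^{(2)}$ over $k$. It is a division algebra for closed arithmetic surfaces \cite{MR}. Assume that $\mathcal Q$ is a division algebra, and that $\xi$ is algebraic and not a hyperbolic fixed point. The ray is also simple on $\mathbb H/\Gamma^{(2)}$.

The algebra $\mathcal Q$ splits at the given real place of $k$. By weak approximation and the local criterion for splitting fields \cite{MR}, it is split by two distinct quadratic extensions $K_1,K_2\subset\R$ of $k$. By the Skolem--Noether theorem, there are $h_j\in\GL_2(\Qb\cap\R)$ with $h_j\mathcal Qh_j^{-1}\subset M_2(K_j)$. The first assertion, applied to $h_j\Gamma^{(2)}h_j^{-1}$, gives $h_j\xi\in\P^1(K_j)$.

So the line of nilpotent elements of $\mathcal Q\otimes_k\Qb=M_2(\Qb)$ that annihilate $\xi$ is defined over both $K_1$ and $K_2$, and hence over $k$. Then $\mathcal Q$ contains a nonzero nilpotent element, a contradiction. This proves Theorem \ref{t1}.

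\end{document}
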